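\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hessian estimates for Lipschitz critical and supercritical phases]
{A short proof of the Hessian estimate for the Lagrangian mean curvature equation with Lipschitz critical and supercritical phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ding's interior Hessian estimate for the Lagrangian mean curvature equation on $\R^n$ $(n\ge2)$ with Lipschitz critical and supercritical phases, and obtain an explicit bound. We show that the logarithm of the volume element satisfies a Jacobi inequality weighted by the trace of the inverse metric. The rest of the proof is integration by parts.
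\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a function on an open subset of $\R^n$, $n\ge2$, and let $\la_1\ge\cdots\ge\la_n$ be the eigenvalues of $D^2u$. The graph $L$ of $Du$ is a Lagrangian submanifold of $\mathbb C^n\cong\R^n\times\R^n$. It has phase $\theta=\theta(x)$ when $u$ solves the \emph{Lagrangian mean curvature equation}
\begin{equation}\label{eq}
\sum_{i=1}^n\arctan\la_i=\theta .
\end{equation}
For constant $\theta$, this is the special Lagrangian equation of Harvey--Lawson \cite{HL}, and $L$ is minimal. The phase is called \emph{critical} if $|\theta|=\frac{n-2}2\pi$ and \emph{supercritical} if $|\theta|>\frac{n-2}2\pi$. By Yuan \cite{Y2}, these are the phases for which the level sets of the operator are convex.

For constant critical and supercritical phases, interior Hessian estimates were proved by Warren--Yuan \cite{WaY2,WaY3} for $n=2,3$ and by Wang--Yuan \cite{WY} for all $n\ge3$. Shankar \cite{Sh} later found a proof by doubling. For $n\ge3$ the estimates fail at all other constant phases, by examples of Nadirashvili--Vl\u adu\c t \cite{NV} and Wang--Yuan \cite{WY0}. Variable phases of class $C^{1,1}$ were treated by Bhattacharya \cite{B} and Lu \cite{Lu}, and in the plane by Bhattacharya--Shankar--Wall \cite{BSW}. Zhou \cite{Z} treated Lipschitz phases that stay away from the critical value, by means of a Jacobi inequality containing a divergence term.

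Ding \cite{D} then proved the estimate for every Lipschitz phase $\theta\ge\frac{n-2}2\pi$. His proof is by contradiction. It uses Allard's regularity theorem, the regularity theory of minimizing currents, a Harnack inequality, a rigidity theorem for special Lagrangian submanifolds, and estimates under constraints on the eigenvalues. Chen--Zhou--Zhu \cite{CZZ} have combined this result with a gradient estimate to prove regularity of viscosity solutions.

We give a direct proof of Ding's theorem \cite[Theorem 1.1]{D}, which also makes the constant explicit.

\begin{theorem}\label{main}
Let $n\ge2$, and let $u\in C^4(B_1)$ solve \eqref{eq} with $\theta\ge\frac{n-2}2\pi$. If $|Du|\le\kappa$ and $|D\theta|\le\Lambda$ on $B_1$, then
\[
\sup_{B_{1/2}}|D^2u|\le\exp\Big(C(n)\big[(1+\kappa)(1+\Lambda)\big]^{2n+6}\Big).
\]
\end{theorem}

Let $g=I+(D^2u)^2$ be the metric of $L$, with gradient $\na$, divergence $\dv$ and Laplacian $\Delta$. Put
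\[
v=\sqrt{\det g},\qquad b=1+\log v,\qquad \tau=\tr g^{-1}=\sum_{i=1}^n\frac1{1+\la_i^2}.
\]
The new ingredient is the weighted Jacobi inequality
\begin{equation}\label{intro}
\Delta b\ge c(n)\,\tau|\na b|^2+\dv X-C(n),\qquad |X|\le1,
\end{equation}
which holds at every point when $\theta\ge\frac{n-2}2\pi$ and $|D\theta|\le1$. The weight $\tau$ tends to zero as $\la_n\to-\infty$, and it cannot be dropped (Remark \ref{sharp}). This degeneracy is harmless, because a cutoff function $\eta(x)$ degenerates at the same rate: $|\na\eta|^2\le\tau|D\eta|^2$. Moreover $b$ is a smooth function of $D^2u$, so multiple eigenvalues need no attention.

The proof of Theorem \ref{main} has three steps.
\begin{itemize}
\item[i)] In \S3 we prove two integral estimates, which in particular bound the volume of $L$.
\item[ii)] In \S4 we prove \eqref{intro} by writing a quadratic form as a sum of squares.
\item[iii)] In \S5 we bound $b$ at a point by its integral, and its integral by the volume.
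\end{itemize}

Steps i) and iii) follow the integral method of Wang--Yuan \cite{WY}, as adapted to Lipschitz phases in \cite{Z,D}. The formula for $\Delta\log v$ goes back to Yuan \cite{Y1}. The vector field $X$ appears in \cite[\S5]{D}, where an unweighted inequality for $\log v$ is proved when $\la_n$ is bounded below and $\la_{n-1}$ is large. In the plane, a degenerate Jacobi inequality for $\log v$ with weight $\sin|\theta|$ was proved for certain $C^2$ phases in \cite{BSW}, following \cite{WaY2}. The nonnegativity of the quadratic form in step ii) is akin to the superharmonicity of $\log|\det D^2w|$ for certain harmonic functions $w$, studied by Gleason--Wolff \cite{GW}. We assume none of these results.

By scaling, it will be enough to consider the following solutions.

\begin{definition}
For $K\ge1$, let $\mathcal F(K)$ be the set of solutions $u\in C^4(B_7)$ of \eqref{eq} such that $Du(0)=0$ and
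\[
|Du|\le K,\qquad |D\theta|\le1,\qquad \theta\ge\tfrac{n-2}2\pi\qquad\text{on }B_7 .
\]
\end{definition}

\textbf{Notation.} $B_r\subset\R^n$ is the ball of radius $r$ centered at the origin. We regard functions on $L$ as functions of $x$, and write $d\mu=v\,dx$. Subscripts on $u,\theta,b,f$ denote partial derivatives. The letters $C,c$ denote positive constants depending only on $n$. We write $\sigma_k$ for the $k$-th elementary symmetric polynomial, with $\sigma_0=1$; it is evaluated at $\la_1,\dots,\la_n$ unless stated otherwise.

\section{Preliminaries}

In \S\S2--4 we fix $u\in\mathcal F(K)$. Note that $b,\theta\in C^2(B_7)$.

\subsection{Geometry of Lagrangian graphs}
For a computation at a point, we rotate $\R^n$ so that $D^2u=\operatorname{diag}\{\la_1,\dots,\la_n\}$ there. Then $g^{ii}=(1+\la_i^2)^{-1}$, and we put
\[
\na_kf=\sqrt{g^{kk}}\,f_k,\qquad h_{ijk}=\sqrt{g^{ii}g^{jj}g^{kk}}\,u_{ijk},\qquad H_k=\sum_ih_{iik}.
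\]
Thus $h$ is the second fundamental form of $L$, and $H$ is its mean curvature. Differentiation gives $\theta_k=\sum_ig^{ii}u_{iik}$ and $b_k=\sum_i\la_ig^{ii}u_{iik}$. Hence $H_k=\na_k\theta$, and
\begin{equation}\label{first}
\sum_k(1+\la_k^2)H_k^2=|D\theta|^2\le1,\qquad \na_kb=\sum_i\la_ih_{iik}.
\end{equation}
Since $\partial_ig^{ik}=-(\la_i+\la_k)g^{ii}g^{kk}u_{iik}$, we have $v^{-1}\sum_i\partial_i(vg^{ik})=-\la_kg^{kk}\theta_k$. Therefore
\begin{equation}\label{lap}
\Delta f=\sum_kg^{kk}f_{kk}-\sum_k\la_kH_k\na_kf .
\end{equation}
In particular,
\begin{equation}\label{coord}
\Delta x_k=-\la_kg^{kk}\theta_k,\qquad \Delta u_k=g^{kk}\theta_k,
\end{equation}
so the position vector $\mathbf x=(x,Du)$ satisfies $|\Delta\mathbf x|=|H|\le1$.

For $R\in\{1,\dots,5\}$, fix $\eta=\eta_R\in C_c^\infty(B_{R+1})$ with $0\le\eta\le1$, $\eta=1$ on $B_R$ and $|D\eta|+|D^2\eta|\le C$. By \eqref{first} and \eqref{lap},
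\begin{equation}\label{cut}
|\na\eta|\le C\sqrt\tau\le C,\qquad |\Delta(\eta^2)|\le C(\tau+\eta\sqrt\tau).
\end{equation}

\subsection{Eigenvalues}
The phase condition enters only through the following facts from \cite[Lemma 2.1]{WY}. We include the proof.

\begin{lemma}\label{eig}
At every point:
\begin{itemize}
\item[(a)] $\la_{n-1}\ge|\la_n|$, and hence $\tau\le n/(1+\la_n^2)$;
\item[(b)] if $\la_n<0$, then $\sum_i1/\la_i\le0$;
\item[(c)] if $m>k$, then $\sigma_k$ of any $m$ of the eigenvalues is nonnegative.
\end{itemize}
\end{lemma}

\begin{proof}
The angles $\alpha_i=\frac\pi2-\arctan\la_i\in(0,\pi)$ satisfy $\sum_i\alpha_i\le\pi$. The inequality $\alpha_{n-1}+\alpha_n\le\pi$ gives (a). If $\la_n<0$, then $\sum_{i<n}\alpha_i\le\pi-\alpha_n<\frac\pi2$. Since $\tan$ is increasing and superadditive on $[0,\frac\pi2)$,
\[
\sum_{i<n}\frac1{\la_i}=\sum_{i<n}\tan\alpha_i\le\tan(\pi-\alpha_n)=-\frac1{\la_n},
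\]
which is (b). For (c), let first $m=k+1$. We may assume that one of the chosen eigenvalues is negative. Then $\sigma_k$ is their product times the sum of their reciprocals, and both factors are nonpositive by (a) and (b). For larger $m$, sum this over all $(k+1)$-element subsets; each monomial is counted $m-k$ times.
\end{proof}

\section{Integral estimates for Lagrangian graphs}

The first estimate is a version of Steps 3 and 4 in \cite[\S3]{WY}, in which we keep a factor $\sqrt\tau$ in the gradient term.

\begin{lemma}\label{poin}
For $R\in\{1,\dots,5\}$ and every nonnegative $f\in C^1(B_7)$,
\[
\int_{B_R}f\tau\,d\mu\le CK^{n-1}\left(\int_{B_{R+1}}f\,dx+\int_{B_{R+1}}\sqrt\tau\,|\na f|\,d\mu\right).
\]
\end{lemma}

\begin{proof}
Let $P(s)=\prod_j(s+\la_j)=\sum_k\sigma_ks^{n-k}$. At $s=\ii$ we have $|P|=v$ and $\operatorname{Im}(P'/P)=-\tau$. By Lemma \ref{eig}(c),
\begin{equation}\label{tauv}
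\tau v\le|P'(\ii)|\le n\sum_{k=0}^{n-1}\sigma_k .
\end{equation}

Let $1\le k\le n-1$. The Newton tensor $T=(\partial\sigma_k/\partial u_{ij})$ satisfies the classical identities $\sum_i\partial_iT^{ij}=0$ and $\sum_{i,j}T^{ij}u_{ij}=k\sigma_k$ (see \cite{R}). When $D^2u$ is diagonal, so is $T$, and $T^{ii}$ is $\sigma_{k-1}$ of the eigenvalues other than $\la_i$. These entries are nonnegative by Lemma \ref{eig}(c), and their sum is $(n-k+1)\sigma_{k-1}$. Hence $|TD\eta|\le C\sigma_{k-1}$ for $\eta=\eta_R$.

Since $k\le n-1$, each monomial of $T^{ii}$ omits $\la_i$ and at least one other eigenvalue $\la_j$. Its absolute value is then at most $v\sqrt{g^{ii}g^{jj}}\le v\sqrt{g^{ii}}\sqrt\tau$. Hence $|TDf|\le Cv\sqrt\tau\,|\na f|$. Integrating by parts over $B_{R+1}$, we get
\[
k\int\eta^kf\sigma_k\,dx=-\int\langle TD(\eta^kf),Du\rangle\,dx
\le CK\int\eta^{k-1}f\sigma_{k-1}\,dx+CK\int\sqrt\tau\,|\na f|\,d\mu .
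\]
The lemma follows by induction on $k$ and \eqref{tauv}.
\end{proof}

The second estimate removes the weight $\tau$. As in \cite[\S3]{D}, it comes from the equation for $Du$ on $L$.

\begin{lemma}\label{test}
Let $R\in\{1,\dots,5\}$, $\eta=\eta_R$ and $\psi=\eta^2(K^2-|Du|^2)$. Then $0\le\psi\le K^2$, $|\na\psi|\le CK^2$, and
\begin{equation}\label{psi}
\eta^2\le CK^4\tau-\Delta\psi .
\end{equation}
Moreover,
\begin{equation}\label{vol}
\mu(B_4)\le CK^{n+3}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\na|Du|^2|\le2K$, which with \eqref{cut} bounds $|\na\psi|$. By \eqref{coord},
\[
\Delta|Du|^2=2\sum_kg^{kk}(\la_k^2+u_k\theta_k)\ge2n-4K\tau .
\]
Using \eqref{cut} again, we obtain
\[
\Delta\psi\le-2n\eta^2+CK^2(\tau+\eta\sqrt\tau)\le-\eta^2+CK^4\tau,
\]
which is \eqref{psi}. Integrating \eqref{psi} over $B_5$ with $R=4$ gives $\mu(B_4)\le CK^4\int_{B_5}\tau\,d\mu$. Lemma \ref{poin} with $f=1$ now gives \eqref{vol}.
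\end{proof}

\section{A weighted Jacobi inequality for the volume element}

We begin with the algebraic inequality behind \eqref{intro}.

\begin{lemma}\label{alg}
Fix $k\in\{1,\dots,n\}$. For real numbers $t=(t_i)_{i\ne k}$, put
\[
S=\sum_{i\ne k}t_i,\qquad Z=\sum_{i\ne k}(\la_i+\la_k)t_i,\qquad
Q=\la_k^2S^2+\sum_{i\ne k}\la_i(\la_i+2\la_k)t_i^2 .
\]
Then $Q\ge0$, and
\begin{equation}\label{ZS}
|Z|\le n\sqrt Q,\qquad |\la_kS|\le\sqrt Q+n|\la_n||t| .
\end{equation}
\end{lemma}

\begin{proof}
In each case we bound $Q$ below by the sum of the squares of at most $n^2$ numbers whose sum is $Z$. This gives $Q\ge0$ and the first inequality in \eqref{ZS}.

\emph{Case 1: $\la_n\ge0$.} Here $Q\ge(\la_kS)^2+\sum_{i\ne k}(\la_it_i)^2$ and $Z=\la_kS+\sum_{i\ne k}\la_it_i$. Both inequalities follow.

\emph{Case 2: $\la_n<0$ and $k=n$.} The second inequality is clear. Let $i,j$ range over $1,\dots,n-1$, and put
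\[
z_i=\la_it_i,\qquad s_i=-\frac{\la_n}{\la_i}>0,\qquad s=1-\sum_is_i .
\]
Lemma \ref{eig}(b) says that $s\ge0$. Since $1-s_i=s+\sum_{j\ne i}s_j$, we have $(1-s_i)^2\ge s^2+\sum_{j\ne i}s_j^2$. Hence
\begin{align*}
Q&=\sum_i(1-s_i)^2z_i^2+2\sum_{i<j}s_is_jz_iz_j\ge\sum_i(sz_i)^2+\sum_{i<j}(s_jz_i+s_iz_j)^2,\\
Z&=\sum_i(1-s_i)z_i=\sum_isz_i+\sum_{i<j}(s_jz_i+s_iz_j).
\end{align*}

\emph{Case 3: $\la_n<0$ and $k<n$.} Let $\sum'$ denote summation over $i\ne k,n$, and put $S'=\sum't_i=S-t_n$. If $n\ge3$, Lemma \ref{eig}(b) allows us to define $\gamma>0$ by
\[
\frac1\gamma=-\frac1{\la_k}-\frac1{\la_n}\ge{\sum}'\frac1{\la_i}>0 .
\]
Then $\la_i\ge\gamma$ for $i\ne k,n$, and $(\la_k+\la_n)(\la_k+\gamma)=\la_k^2$. By the Cauchy--Schwarz inequality, $\gamma S'^2\le\sum'\la_it_i^2$. If $n=2$, the sums $\sum'$ are empty, and we take $\gamma=0$. In either case put $Y=(\la_k+\la_n)t_n+(\la_k+\gamma)S'$. Expanding $Y^2$, we find
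\begin{align*}
Q&=Y^2+{\sum}'\la_i(\la_i-\gamma)t_i^2+(2\la_k+\gamma)\Big({\sum}'\la_it_i^2-\gamma S'^2\Big)
\ge Y^2+{\sum}'(\la_i-\gamma)^2t_i^2,\\
Z&=Y+{\sum}'(\la_i-\gamma)t_i .
\end{align*}
Finally,
\[
\la_kS=\Big(1+\frac{\la_n}{\la_k}\Big)Y-\Big(2+\frac{\la_n}{\la_k}\Big)\la_nt_n .
\]
As $-1\le\la_n/\la_k<0$ by Lemma \ref{eig}(a), this gives $|\la_kS|\le\sqrt Q+2|\la_nt_n|$.
\end{proof}

\begin{proposition}\label{jac}
The $C^1$ vector field $X=\sum_k\theta_k\na u_k$ on $L$ satisfies $|X|\le1$, and
\begin{equation}\label{J}
\Delta b\ge c\,\tau|\na b|^2+\dv X-C\qquad\text{on }B_7 .
\end{equation}
\end{proposition}

\begin{proof}
The field $X$ does not depend on the orthonormal coordinates of $\R^n$, so we may compute at a point where $D^2u$ is diagonal. By \eqref{first}, $|X|^2=\sum_k\la_k^2H_k^2\le1$. By \eqref{coord},
\begin{equation}\label{divX}
\dv X=\sum_k\big(\langle\na\theta_k,\na u_k\rangle+\theta_k\Delta u_k\big)=\sum_kg^{kk}\la_k\theta_{kk}+|H|^2 .
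\end{equation}
Differentiate the identity $\log v+\ii\,\theta=\log\det(I+\ii\,D^2u)$ twice in $x_k$. The real and imaginary parts are
\begin{align*}
b_{kk}&=\sum_i\la_ig^{ii}u_{iikk}+\sum_{i,j}(1-\la_i\la_j)g^{ii}g^{jj}u_{ijk}^2,\\
\theta_{kk}&=\sum_ig^{ii}u_{iikk}-\sum_{i,j}(\la_i+\la_j)g^{ii}g^{jj}u_{ijk}^2 .
\end{align*}
In $\sum_kg^{kk}(b_{kk}-\la_k\theta_{kk})$ the fourth derivatives cancel, and by the symmetry of $h$ the remaining terms add up to $\sum_{i,j,k}(1+\la_i\la_j)h_{ijk}^2$. With \eqref{lap} and \eqref{divX}, this gives
\begin{equation}\label{id}
\Delta b-\dv X=|h|^2-|H|^2+\sum_{i,j,k}\la_i\la_jh_{ijk}^2-\sum_k\la_kH_k\na_kb .
\end{equation}

For each $k$, let $S_k,Z_k,Q_k$ be the quantities of Lemma \ref{alg} for $t_i=h_{iik}$. Then $h_{kkk}=H_k-S_k$, and \eqref{first} becomes
\begin{equation}\label{grad}
\na_kb=Z_k-2\la_kS_k+\la_kH_k .
\end{equation}
In \eqref{id}, the terms of $\sum\la_i\la_jh_{ijk}^2$ with three distinct indices add up to
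\[
2\sum_{i<j<k}(\la_i\la_j+\la_j\la_k+\la_k\la_i)h_{ijk}^2,
\]
which is nonnegative by Lemma \ref{eig}(c). The other terms of that sum, together with the last sum in \eqref{id}, add up to the sum over $k$ of
\[
\la_k^2(H_k-S_k)^2+\sum_{i\ne k}\la_i(\la_i+2\la_k)h_{iik}^2-\la_kH_k\na_kb=Q_k-\la_kH_kZ_k ,
\]
where we used \eqref{grad}. By \eqref{ZS}, $|\la_kH_kZ_k|\le\frac12Q_k+\frac{n^2}2\la_k^2H_k^2$. In view of \eqref{first}, we conclude that
\begin{equation}\label{lower}
\Delta b-\dv X\ge|h|^2+\frac12\sum_kQ_k-n^2 .
\end{equation}
On the other hand, \eqref{grad} and \eqref{ZS} give $|\na b|^2\le C\big(\sum_kQ_k+\la_n^2|h|^2+1\big)$. Since $\tau\le n/(1+\la_n^2)$,
\[
\tau|\na b|^2\le C\Big(\sum_kQ_k+|h|^2+1\Big).
\]
Together with \eqref{lower}, this proves \eqref{J}.
\end{proof}

\begin{remark}\label{sharp}
If $n=2$ and $\theta\equiv0$, the computation above gives $X=0$, $\Delta b=|h|^2$ and $|\na b|^2=\la_2^2|h|^2$. So the weight in \eqref{J} has the right order as $\la_2\to-\infty$.
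\end{remark}

\section{Hessian estimates}

We first run the monotonicity argument of Michael--Simon \cite{MS} with the extra term $\dv X$, as in \cite[\S5]{D}.

\begin{lemma}\label{mvi}
If $u\in\mathcal F(K)$, then $b(0)\le C\int_{B_1}b\,d\mu$.
\end{lemma}

\begin{proof}
Let $\rho=|\mathbf x|$. Then $|\na\rho^2|\le2\rho$ and $\Delta\rho^2=2n+2\langle\mathbf x,\Delta\mathbf x\rangle\ge2n-2\rho$. For $0<r\le1$, put
\[
w=(r^2-\rho^2)_+,\qquad M(r)=\int bw\,d\mu .
\]
The function $M$ is Lipschitz, and $M'(r)=2r\int_{\{\rho<r\}}b\,d\mu$ for almost every $r$. The function $w^2$ is $C^{1,1}$ and supported in $\overline{B}_r$. On $\{\rho<r\}$,
\[
\Delta(w^2)=2|\na\rho^2|^2-2w\Delta\rho^2\le8\rho^2-4(n-r)w=8r^2-4(n+2-r)w,
\]
and $\Delta(w^2)=0$ almost everywhere outside this set. Also $|\na(w^2)|+w^2\le5rw$ and $b\ge1$. Hence \eqref{J} gives
\[
4rM'-4(n+2-r)M\ge\int b\,\Delta(w^2)\,d\mu=\int w^2\Delta b\,d\mu
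\ge-\int\big(\langle X,\na(w^2)\rangle+Cw^2\big)d\mu\ge-CrM .
\]
So $e^{Cr}r^{-n-2}M(r)$ is nondecreasing on $(0,1]$. Since $Du(0)=0$, we have $\rho^2=\sum g_{ij}(0)x_ix_j+o(|x|^2)$, so its limit as $r\to0$ is $b(0)\int_{B_1}(1-|y|^2)\,dy$. As $M(1)\le\int_{B_1}b\,d\mu$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $u\in\mathcal F(K)$. Multiply \eqref{J} by $\eta^2$, where $\eta=\eta_3$, and integrate by parts. By \eqref{cut},
\[
c\int\eta^2\tau|\na b|^2d\mu\le\int\langle\na(\eta^2),X-\na b\rangle\,d\mu+C\mu(B_4)
\le C\int\eta\sqrt\tau\,|\na b|\,d\mu+C\mu(B_4).
\]
The Cauchy--Schwarz inequality gives $\int\eta^2\tau|\na b|^2d\mu\le C\mu(B_4)$, and then
\[
\int_{B_3}\sqrt\tau\,|\na b|\,d\mu\le C\mu(B_4).
\]
Since $b\le v$, we also have $\int_{B_3}b\,dx\le\mu(B_4)$. Lemma \ref{poin} with $f=b$ therefore yields
\begin{equation}\label{btau}
\int_{B_2}b\tau\,d\mu\le CK^{n-1}\mu(B_4).
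\end{equation}
Next let $\psi$ be the function of Lemma \ref{test} with $R=1$. By \eqref{J},
\[
-\int b\,\Delta\psi\,d\mu=-\int\psi\,\Delta b\,d\mu\le\int\big(\langle X,\na\psi\rangle+C\psi\big)d\mu\le CK^2\mu(B_2).
\]
Multiply \eqref{psi} by $b$ and integrate over $B_2$. With Lemma \ref{mvi}, \eqref{btau} and \eqref{vol}, we obtain
\[
b(0)\le C\int_{B_1}b\,d\mu\le CK^4\int_{B_2}b\tau\,d\mu+CK^2\mu(B_2)\le CK^{n+3}\mu(B_4)\le CK^{2n+6}.
\]
Hence $|D^2u(0)|\le v(0)\le\exp(CK^{2n+6})$.

Now let $u$ be as in the theorem, and let $x_0\in B_{1/2}$. Put $r=\frac1{14(1+\Lambda)}$ and
\[
\tilde u(x)=r^{-2}u(x_0+rx)-r^{-1}x\cdot Du(x_0),\qquad x\in B_7 .
\]
Then $\tilde u$ solves \eqref{eq} with phase $\theta(x_0+rx)$, and $\tilde u\in\mathcal F(K)$ for $K=28(1+\kappa)(1+\Lambda)$. Since $D^2\tilde u(0)=D^2u(x_0)$, the proof is complete.
\end{proof}

\begin{remark}
For $n=2$, the same proof gives Theorem \ref{main} with no condition on the sign of $\theta$. Such an estimate was proved in \cite{BSW} for $C^2$ phases with $D\theta=0$ on $\{\theta=0\}$. Two changes are needed.

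In \S4, label the eigenvalues so that $|\la_2|\le|\la_1|$, which gives $\tau\le2/(1+\la_2^2)$. There are no terms with three distinct indices. In Lemma \ref{alg} we have $Q=Z^2$ and $|\la_kS|\le|Z|+|\la_2||t|$ for $k=1,2$. So Proposition \ref{jac} still holds.

In Lemma \ref{poin}, replace \eqref{tauv} by the identity $\tau v=2\cos\theta+\sigma_1\sin\theta$. Integration by parts over $B_{R+1}$ gives
\[
\int\eta f\tau\,d\mu\le2\int f\,dx+K\int|D(\eta f\sin\theta)|\,dx\le CK\int(f+|Df|)\,dx ,
\]
and the lemma follows from $|Df|\le v\sqrt\tau\,|\na f|$.
\end{remark}

\end{document}
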